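# Efficient entrywise inference for low-rank matrices under general missingness patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rank-$r$ matrix is observed with Gaussian noise on a fixed bipartite graph. We show that a crude entrywise estimate can be upgraded in polynomial time to one that attains the Cramér–Rao bound of the full model at every entry. The one structural hypothesis is a rigidity inequality. For independent latent factors it holds on every graph in which no single vertex is a bottleneck, whatever its diameter or degree imbalance. When the factors have common second moments, the optimal variance is an explicit function of effective resistance. We also construct the crude estimate for every connected block design with fixed factors, and for every weak expander of polylogarithmic degree with random factors. The main device is to add imaginary noise to the data, which turns the solution of the estimating equation into a martingale.

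## 1. The problem and previous results

Let $M_{it}=x_i^\top y_t$ with $x_i,y_t\in\mathbb R^r$. We observe
$$Y_{it}=M_{it}+\sigma\varepsilon_{it},\qquad (i,t)\in E,$$
where $E$ is a fixed pattern, the $\varepsilon_{it}$ are independent standard Gaussians, and $\sigma>0$ and $r$ are known. How well can a given entry be estimated, and how does the answer depend on $E$?

The best previous results I know of are the following.

- **Staggered adoption.** Yan and Wainwright [YW] attain the Cramér–Rao bound when $E$ is a staircase. They ask for optimal procedures under more general missingness.
- **Random and dense patterns.** Chen, Fan, Ma and Yan [CFMY] attain the bound under uniform random sampling. Asymptotic normality is known for several families of dense panel patterns [XP, SWW].
- **Arbitrary patterns.** Chen, Xi and Yu [CXY] show that effective resistance governs the additive model $M_{it}=a_i+b_t$. Their rank-one bounds are not tight when connecting paths are long. They leave that case and general rank open.
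- **Blockwise patterns.** Zheng and Tang [ZT] prove entrywise bounds and normal approximations along a chain of blocks. For $L$ blocks of size $k$, their condition restricts $L$ to order at most $\sqrt k$. Zheng, De and Kunisky [ZDK] use all overlaps, and analyse the alignment step in a simplified model of rank one or two.
- **Fixed expanders.** Exact recovery and Frobenius bounds are known for nearly regular graphs with very strong expansion [BJ, LMSH].

Some hypothesis is needed, since worst-case completion is computationally hard even for incoherent matrices [HMRW].

## 2. Results

### Notation

Regard $E$ as a connected bipartite graph on $n$ vertices, with degrees $d_v$ and minimum degree $d$. The letters $i,t$ denote a row and a column. Put $z_i=x_i$, $z_t=y_t$ and $\pi_v=d_v/|E|$. The symbol $|\cdot|$ is the Euclidean or Frobenius norm, and $\|z\|_\infty=\max_v|z_v|$. Define
$$\mathcal E(f)=\sum_{(i,t)\in E}|f_i-f_t|^2,\qquad R_{uv}=\sup_f\frac{|f_u-f_v|^2}{\mathcal E(f)},\qquad R=\max_{u,v}R_{uv}.$$
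Thus $R_{uv}$ is effective resistance, and $R_{uv}\ge1/d_v$ for $u\neq v$.

Fix $B\ge\max(2,r,\log n)$. It will also bound the size and conditioning of the factors, so it is typically polylogarithmic. We use three conventions.

- **$a=O(b)$ and $a\lesssim b$ mean $|a|\le B^Cb$** for an absolute constant $C$.
- *Small* means at most $B^{-C}$ for a sufficiently large absolute constant $C$.
- *W.h.p.* means with probability at least $1-n^{-c}$, where $c$ is any prescribed constant. The exponents $C$ may depend on $c$.

Polynomial time means polynomially many (in $n$ and $|\log\sigma|$) linear-algebra operations and convex programs, treated as solved exactly. The algorithms are given $B$ and the accuracy parameter $\eta$ below.

For $\zeta=(\zeta_v)$ with $\zeta_v\in\mathbb C^r$, put $m_{it}(\zeta)=\zeta_i^\top\zeta_t$, without conjugation. Let $m(\zeta)\in\mathbb C^E$ list the observed entries. The derivatives of these maps are $J^{it}_\zeta$ and $J_\zeta$.

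For $\omega=(A_v,h_v)_v$, with $r\times r$ matrices $A_v$ and vectors $h_v$, put
$$(D_\zeta\omega)_i=A_i^\top\zeta_i+h_i,\qquad (D_\zeta\omega)_t=-A_t\zeta_t+h_t,\qquad \|\omega\|^2=\mathcal E(A)+\sum_vd_v|h_v|^2 .$$
Then
$$J_\zeta^{it}D_\zeta\omega=\zeta_i^\top(A_i-A_t)\zeta_t+h_i^\top\zeta_t+\zeta_i^\top h_t. \tag{1}$$

**Definition.** The factors $z$ are *$B$-rigid* on $E$ if:

- **(R1)** $|z_v|\le B$ and $\operatorname{avg}_{u\sim v}z_uz_u^\top\succeq I/B$ for every $v$;
- **(R2)** every $\Delta$ equals $D_z\omega$ for some $\omega$ with $\|\omega\|\le B|J_z\Delta|$.

Condition (R2) says that a perturbation which barely changes the observations is nearly a slowly varying change of basis. It quantifies the rigidity of Singer and Cucuringu [SC], in the spirit of Korn's inequality.

Under rigidity, $\ker J_z$ consists of the vectors $D_z(A,0)$ with $A$ constant, and these are killed by every $J^{it}_z$. So there is a unique $\psi_{it}\in\operatorname{range}J_z$ with $\psi_{it}^\top J_z=J_z^{it}$. The Cramér–Rao bound for $M_{it}$, with all factors unknown, is $\sigma^2\nu_{it}$, where
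$$\nu_{it}=|\psi_{it}|^2=\sup_\Delta\frac{(J_z^{it}\Delta)^2}{|J_z\Delta|^2}.$$
Moreover,
$$B^{-4}|x_i|^2|y_t|^2R_{it}\le\nu_{it}\lesssim R_{it}. \tag{2}$$
The upper bound follows from (1) and (R2). For the lower bound take $A_v=f_vx_iy_t^\top$ and $h=0$.

Call $(\widehat M,\widehat\nu)$ *$\eta$-efficient* if w.h.p., simultaneously for all entries, observed or not,
$$\widehat M_{it}-M_{it}=\sigma\psi_{it}^\top\varepsilon+O\big(\eta\sigma\sqrt{R_{it}}\big),\qquad \sqrt{\widehat\nu_{it}}=\sqrt{\nu_{it}}+O\big(\eta\sqrt{R_{it}}\big). \tag{3}$$
If $|x_i|,|y_t|\ge1/B$, then by (2) the studentized error is a standard Gaussian plus $O(\eta)$. This gives confidence intervals of optimal width, including the constant.

### The theorems

**Theorem 1 (efficiency).** Let $z$ be $B$-rigid, let $\eta$ be small, and let $\sigma\sqrt R\le\eta^2$.

1. Given a pilot $M^0$, independent of $\varepsilon$, with $\|M^0-M\|_{\max}\le\eta$, an $\eta$-efficient estimator can be computed in polynomial time.
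2. Every estimator of entry $(i,t)$ has root mean squared error at least $\sigma\sqrt{\nu_{it}}-O(\eta\sigma\sqrt{R_{it}})$ at some rank-$r$ matrix $M'$ with $\|M'-M\|_{\max}\le\eta$.

The noise condition covers the whole nontrivial range, up to powers of $B/\eta$. Indeed, suppose the factor norms are at least $1/B$ and $\sigma^2R$ exceeds a large power of $B$. Then by (2) the worst Cramér–Rao standard deviation exceeds $\|M\|_{\max}$.

Resistance alone cannot imply rigidity. Two complete blocks sharing one row have small $R$, yet $M$ is unidentifiable when $r\ge2$. Define the *vertex leverage* $\tau$ to be the least number $\tau\ge1/d$ such that
$$\min_c\sum_{u\sim v}(f_u-c)^2\le\tau\,\mathcal E(f)\qquad\text{for all }v\text{ and }f.$$

Say that the factors are *random* if, given $E$, they are independent of each other and of the noise, with $|z_v|\le B$ and $\mathbb Ez_vz_v^\top\succeq I/B$. Their laws may depend on $v$ and $E$, which allows selection on latent factors. They have *common moments* if also $\mathbb Ex_ix_i^\top=\Sigma_1$ and $\mathbb Ey_ty_t^\top=\Sigma_2$ for all $i,t$.

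**Theorem 2 (resistance law).** If $\tau$ is small, random factors are w.h.p. $B^C$-rigid. If they have common moments, then w.h.p., for all $(i,t)$,
$$\nu_{it}=\frac{b_t}{d_i}+\frac{a_i}{d_t}+a_ib_t\Big(R_{it}-\frac1{d_i}-\frac1{d_t}\Big)+O\big(\sqrt\tau\,R_{it}\big), \tag{4}$$
where $a_i=x_i^\top\Sigma_1^{-1}x_i$ and $b_t=y_t^\top\Sigma_2^{-1}y_t$.

A *block design* is a given partition of the rows into groups, and of the columns into groups, such that each block is fully observed or fully missing. The *spectral gap* $\gamma$ is one minus the second singular value of the matrix $\big(\mathbf 1_{(i,t)\in E}/\sqrt{d_id_t}\big)$.

**Theorem 3 (no pilot needed).** Let $\eta$ be small. An $\eta$-efficient estimator can be computed from $Y$ in polynomial time in each of the following cases.

- **(a)** $E$ is any connected block design with groups of size at least $k$. The factors are fixed, with $\|z\|_\infty\le B$ and $\operatorname{avg}z_vz_v^\top\succeq I/B$ on each group. The noise satisfies $\sigma^2(R+1/k)\le\eta^{12}$.
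- **(b)** $E$ is any graph with $\gamma\ge1/B$. The factors are random with common moments, and $(1+\sigma^2)/d\le\eta^{12}$.

It also suffices that $z$ is rigid on $E$ and that a given spanning subgraph satisfies (a) or (b).

### Examples and scope

Suppose $d\ge k$ and every neighbourhood is contained in the neighbourhoods of at least $k$ vertices $w$. Then $\tau\le1/k$: take $c=f_w$ and average over $w$. This covers every block design with groups of size at least $k$. It also covers every staircase with $k$ complete rows and $k$ complete columns.

For any graph, the Poincaré inequality $\gamma\sum_vd_v(f_v-\bar f)^2\le\mathcal E(f)$ gives $\tau\le1/(\gamma d)$ and $R\le2/(\gamma d)$.

At a missing entry of a staircase, the bracket in (4) lies between $0$ and $1/(d_id_t)$. So (4) reduces to the two-term variance of [YW]. For the end-to-end entries of a chain of $L$ blocks of size $k\times k$, the bracket is $(L-2)/k^2$. The third term then dominates when $L\gg k$. At constant noise level, Theorem 3(a) allows $L$ up to $k^2$ divided by a power of $B/\eta$.

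There are three limitations. The noise is Gaussian with known variance. The powers of $B$ are not optimized, so on staircases the results do not subsume the finer conditions of [YW]. For a general graph with small $\tau$, Theorems 1 and 2 identify the locally optimal error, but I construct the pilot only in the cases of Theorem 3.

### Concentration tools

We use two consequences of the matrix Bernstein and Gaussian series inequalities [Tr], in dimension polynomial in $n$.

- **(T1)** Let $Z_j\succeq0$ be independent, with $\|Z_j\|\le\kappa\le1$ and $\|\mathbb E\sum Z_j\|\le1$. Then $\|\sum Z_j-\mathbb E\sum Z_j\|\lesssim\sqrt\kappa$ w.h.p. In particular, independent nonnegative quadratic forms with $Q_j\le\kappa\,\mathbb E\sum_l Q_l$ satisfy $\sum Q_j=(1+O(\sqrt\kappa))\,\mathbb E\sum Q_j$ uniformly.
- **(T2)** Let a matrix have independent centred Gaussian entries, whose variances sum to at most $s^2$ in each row and column. Then its operator norm is $O(s)$ w.h.p.

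## 3. Proof of Theorem 1

Write $\Gamma\cdot z=(\Gamma^\top x_i,\Gamma^{-1}y_t)$. Call $\Gamma$ a *bounded gauge* if $\Gamma^{\pm1}=O(1)$. Such a change preserves $M$ and $\psi_{it}$. It preserves rigidity with $B$ replaced by a power of $B$.

**Lemma 1.** Assume (R1), and let $\|M^0-M\|_{\max}\le e$ with $e$ small. From $M^0$ one can compute real factors $z^0$ with $\|z^0-\Gamma\cdot z\|_\infty\lesssim e$ for some bounded gauge $\Gamma$.

*Proof.* The matrix $(\sqrt{\pi_i\pi_t}M_{it})$ has $r$th singular value at least $1/B$. It is within $e$ in operator norm of $(\sqrt{\pi_i\pi_t}M^0_{it})$. Let the top $r$ right singular vectors of the latter form a matrix with rows $V_t^\top$, and put $x_i^0=\sum_t\sqrt{\pi_t}M^0_{it}V_t$.

Then $x_i^0=\Gamma^\top x_i+O(e)$, where $\Gamma=\sum_t\sqrt{\pi_t}y_tV_t^\top$. By Weyl's inequality, the matrix with rows $\sqrt{\pi_i}x_i^\top\Gamma$ has least singular value at least $1/B-2e$. So $\Gamma$ is a bounded gauge. Regressing column $t$ of $M^0$ on the $x_i^0$, with weights $\pi_i$, gives $y^0_t=\Gamma^{-1}y_t+O(e)$. ∎

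After enlarging $B$ and $\eta$ by powers of $B$, we may therefore assume that we have real $z^0$ with $\|z^0-z\|_\infty\le\eta$. Condition on $z^0$. Let $\Pi$ be the orthogonal projection onto $\operatorname{range}J_{z^0}$, and let $\mathcal T=\operatorname{range}J_z$, both over $\mathbb C$. Let $\mathcal B$ be the complex ball $\|\zeta-z\|_\infty\le10\eta$.

### 3.1 Geometry of the ball

**Lemma 2.** There are linear maps $S_\zeta$ on $\mathcal T$, affine in $\zeta$ and real for real $\zeta$, such that the following hold for $\zeta\in\mathcal B$.

1. For $u\in\mathcal T$,
$$\|S_\zeta u\|_\infty\lesssim\sqrt R\,|u|,\qquad |J_\zeta S_\zeta u-u|\lesssim\eta|u|,\qquad |J^{it}_\zeta S_\zeta u-\psi_{it}^\top u|\lesssim\eta\sqrt{R_{it}}\,|u|.$$
2. Every $\Delta$ equals $S_\zeta u+D_\zeta(A,0)$ with $A$ constant and $|u|\le2|J_\zeta\Delta|$. Hence (R2) holds at $\zeta$ with constant $2B$, and $|J^{it}_\zeta\Delta|\lesssim\sqrt{R_{it}}\,|J_\zeta\Delta|$.
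3. $|(I-\Pi)u|\lesssim\eta|u|$ for $u\in\operatorname{range}J_\zeta$.

*Proof.* Fix a vertex $o$. Let $\omega(u)$ be the minimum-norm solution of $J_zD_z\omega=u$ with $A_o=0$. It is linear in $u$. Subtracting a constant from $A$ changes neither (1) nor $\|\omega\|$, so (R2) gives $\|\omega(u)\|\le B|u|$.

Put $S_\zeta u=D_\zeta\omega(u)$. For $v\ne w$, both $|A_v-A_w|$ and $|h_v|$ are at most $\sqrt{R_{vw}}\|\omega\|$. Part 1 follows from this and from comparing (1) at $\zeta$ and at $z$.

We have $\dim\mathcal T=nr-r^2$, and $J_\zeta S_\zeta$ is injective by part 1. The vectors $D_\zeta(A,0)$ with $A$ constant form an $r^2$-dimensional subspace of $\ker J_\zeta$, because the $\zeta_t$ span. Counting dimensions proves part 2.

Thus $\operatorname{range}J_\zeta$ and $\operatorname{range}J_{z^0}$ are both images of $\mathcal T$ under maps within $O(\eta)$ of the inclusion. This proves part 3. ∎

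Since $m$ is quadratic, $m(\zeta)-m(\zeta')=J_{(\zeta+\zeta')/2}(\zeta-\zeta')$, and likewise for $m_{it}$. Parts 2 and 3 therefore give, for $\zeta,\zeta'\in\mathcal B$,
$$|m_{it}(\zeta)-m_{it}(\zeta')|\lesssim\sqrt{R_{it}}\;|\Pi(m(\zeta)-m(\zeta'))|. \tag{5}$$

Define $\widehat\nu_{it}$ by the formula for $\nu_{it}$ with $z^0$ in place of $z$. Parts 1 and 2 give the second half of (3).

### 3.2 Imaginary noise

Draw an independent standard Gaussian vector $\varepsilon'$. Put $\iota=\sqrt{-1}$ and $\widetilde Y=Y+\iota\sigma\varepsilon'$. We solve
$$\Pi\big(\widetilde Y-m(\zeta)\big)=0 \tag{6}$$
and report $\widehat M_{it}=\operatorname{Re}m_{it}(\zeta)$. The use of imaginary noise to remove bias goes back to Stefanski [St]. Here it also yields the existence of a solution and its uniform control.

**Lemma 3.** W.h.p., (6) has a solution $\zeta^*$ with $\|\zeta^*-z\|_\infty\le\eta$ and
$$\operatorname{Re}m_{it}(\zeta^*)-M_{it}=\sigma\psi_{it}^\top\varepsilon+O\big(\eta\sigma\sqrt{R_{it}}\big)\quad\text{for all }(i,t).$$

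*Proof.* Realize $\varepsilon+\iota\varepsilon'$ as $\xi(1)$, where $\xi=W+\iota W'$ for independent standard Brownian motions $W,W'$ in $\mathbb R^E$.

By Lemma 2, $\Pi J_\zeta S_\zeta:\mathcal T\to\operatorname{range}\Pi$ is invertible for $\zeta\in\mathcal B$. Moreover
$$K_\zeta:=(\Pi J_\zeta S_\zeta)^{-1}\Pi=\Pi+O(\eta)$$
in operator norm. Solve the Itô equation
$$d\zeta=\sigma S_\zeta K_\zeta\,d\xi,\qquad\zeta(0)=z,$$
until time $1$ or until $\|\zeta-z\|_\infty=\eta$. Its coefficients are smooth on $\mathcal B$.

The real and imaginary parts of each coordinate of $\zeta$ are continuous martingales with quadratic variation $O(\sigma^2R)$. By the exponential martingale inequality, w.h.p.
$$\sup_s\|\zeta(s)-z\|_\infty\lesssim\sigma\sqrt R\le\eta^2.$$
Since $\eta$ is small, the process reaches time $1$. Put $\zeta^*=\zeta(1)$.

All complex-bilinear covariations of $\xi$ vanish, because $1+\iota^2=0$. Hence so do those of $\zeta$. Itô's formula for $\zeta_i^\top\zeta_t$ therefore has no second-order term:
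$$d\,m_{it}(\zeta)=\sigma J_\zeta^{it}S_\zeta K_\zeta\,d\xi .$$
In particular $d\,\Pi m(\zeta)=\sigma\Pi\,d\xi$, so $\zeta^*$ solves (6).

By Lemma 2 and (2), the row vector $J^{it}_\zeta S_\zeta K_\zeta$ is within $O(\eta\sqrt{R_{it}})$ of $\psi_{it}^\top$. So $m_{it}(\zeta)-M_{it}-\sigma\psi_{it}^\top\xi$ is a martingale whose real and imaginary parts have quadratic variation $O(\eta^2\sigma^2R_{it})$. Apply the exponential inequality again and take real parts, recalling that $\psi_{it}$ is real. ∎

### 3.3 Solving the equation

We use constrained Gauss–Newton steps. Each is followed by a row-wise correction, as in variable projection [GP].

**Lemma 4.** Let $\zeta\in\mathcal B$, $\|\Delta\|_\infty\le10\eta$ and $|s|\le1$. For each row $i$, let $c_i$ be the least-squares coefficient in
$$\Delta_i^\top\Delta_t\approx c_i^\top(\zeta_t+s\Delta_t),\qquad t\sim i.$$
Then $|c_i|\lesssim\eta^2$, and the residual vector in $\mathbb C^E$ has norm $O(\eta|J_\zeta\Delta|)$.

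*Proof.* The regressors are within $O(\eta)$ of $y_t$, so (R1) gives the bound on $c_i$.

Write $\Delta_t=L_i\zeta_t+\rho_{it}$ by least squares over $t\sim i$. Then $|L_i|\lesssim\eta$. Take $\Delta=D_\zeta(A,h)$ as in (R2) at $\zeta$. The competitor $-A_i$ has residual $(A_i-A_t)\zeta_t+h_t$, so $|\rho|\lesssim|J_\zeta\Delta|$. Finally,
$$\Delta_t=L_i(I+sL_i)^{-1}(\zeta_t+s\Delta_t)+(I+sL_i)^{-1}\rho_{it}.$$
Multiplying by $\Delta_i^\top$ exhibits a coefficient with residual $O(\eta|\rho_{it}|)$. ∎

Start at $\zeta=z^0$ and repeat these two steps.

1. Choose $\Delta$ to minimize $|\Pi(\widetilde Y-m(\zeta)-J_\zeta\Delta)|$ subject to $\|\zeta+\Delta-z^0\|_\infty\le3\eta$. This is a convex program.
2. Move to $(\zeta_i+\Delta_i-c_i,\ \zeta_t+\Delta_t)$, with $c$ from Lemma 4 for $s=1$.

All iterates stay within $4\eta$ of $z^0$. We claim that, on the event of Lemma 3, each iteration at least halves $e(\zeta)=|\Pi(\widetilde Y-m(\zeta))|$.

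Put $\Delta^*=\zeta^*-\zeta$ and $\mu=\zeta+\Delta^*/2$. Then
$$u:=m(\zeta^*)-m(\zeta)=J_\mu\Delta^*=J_\zeta\Delta^*+m(\Delta^*),$$
and $|u|\le2|\Pi u|=2e(\zeta)$. Apply Lemma 4 at $\mu$ to $\Delta^*$ with $s=-1/2$. It gives row corrections $c^*=O(\eta^2)$ with
$$J_\zeta\big(\Delta^*+(c^*,0)\big)=u+O(\eta|u|).$$
This direction is feasible, because $\|\zeta^*-z^0\|_\infty\le2\eta$.

So the optimal value in step 1 is $O(\eta e(\zeta))$. By Lemma 2(3), the minimizer has $|J_\zeta\Delta|\le4e(\zeta)$. By Lemma 4, the new iterate has fitted values $m(\zeta)+J_\zeta\Delta+O(\eta e(\zeta))$. This proves the claim.

After logarithmically many iterations, $e(\zeta)\le\eta\sigma$. Now (5) and Lemma 3 give (3).

### 3.4 The lower bound

We may assume $\psi_{it}\neq0$. Put $u=\psi_{it}/|\psi_{it}|$. Solve the real equation $\dot\zeta=S_\zeta u$, $\zeta(0)=z$, for $|s|\le s_0:=\sigma/\sqrt\eta$. The factors and the entries move by $O(s_0\sqrt R)=O(\eta^{3/2})$, which is at most $\eta$.

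By Lemma 2, this one-parameter model has Fisher information $\mathcal I(s)=(1+O(\eta))/\sigma^2$. The target $\phi(s)=m_{it}(\zeta(s))$ has derivative $\sqrt{\nu_{it}}+O(\eta\sqrt{R_{it}})$. With the squared-cosine prior on $[-s_0,s_0]$, the van Trees inequality [GL] bounds the Bayes risk below by
$$\frac{(\mathbb E\phi')^2}{\mathbb E\mathcal I+\pi^2/s_0^2}.$$
Taking square roots proves part 2. ∎

## 4. Proof of Theorem 2

Condition (R1), with a power of $B$, follows from (T1) and $d\ge1/\tau$. For (R2) we apply (T1) first to the column factors and then to the row factors.

**Columns.** Given vectors $g_i\in\mathbb R^r$ on the rows, extend $g$ by $g_t=\operatorname{avg}_{i\sim t}g_i$. Put
$$Q_t(g)=\sum_{i\sim t}\big((g_i-g_t)^\top y_t\big)^2 .$$
These forms are independent, $Q_t\le B^2\tau\mathcal E(g)$, and $\mathbb E\sum_tQ_t\ge\mathcal E(g)/B$. So w.h.p.
$$\sum_tQ_t=(1+O(\sqrt\tau))\,\mathbb E\sum_tQ_t\gtrsim\mathcal E(g). \tag{7}$$

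Condition on the column factors. For a scalar function $f$ on the columns, put $h_t=f_t-g_t^\top y_t$. Orthogonality at each column gives
$$\sum_{(i,t)\in E}(f_t-g_i^\top y_t)^2=\sum_td_th_t^2+\sum_tQ_t(g). \tag{8}$$

Let $q_i(f)=\min_{g_i}\sum_{t\sim i}(f_t-g_i^\top y_t)^2$, with minimizer $g_i(f)$, and let $q=\sum_iq_i$. For $g=g(f)$, (7) and (8) give
$$\mathcal E(g)+\sum_td_th_t^2\lesssim q(f). \tag{9}$$
Consequently no row carries much of $q$:
$$q_i(f)\le2\sum_{t\sim i}h_t^2+2B^2\min_c\sum_{t\sim i}|g_t-c|^2\lesssim\tau\,q(f). \tag{10}$$

**Rows.** Let $F=(F_t)$ be $\mathbb R^r$-valued, with coordinates $F^1,\dots,F^r$. The forms $F\mapsto q_i(x_i^\top F)$ are independent. Each is at most $B^2\sum_lq_i(F^l)$ and has mean at least $B^{-1}\sum_lq_i(F^l)$. By (10) and (T1), w.h.p.
$$\sum_iq_i(x_i^\top F)=(1+O(\sqrt\tau))\,\mathbb E_x\sum_iq_i(x_i^\top F)\gtrsim\sum_lq(F^l). \tag{11}$$

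Given $\Delta$, take $F_t=\Delta_t$. The left side of (11) is the minimum of $|J_z\Delta|^2$ over the row components of $\Delta$. Let $A_i$ have rows $-g_i(F^l)^\top$, and put $A_t=\operatorname{avg}_{i\sim t}A_i$. Define $h$ by $\Delta=D_z(A,h)$. Then (9) and (11) give
$$\mathcal E(A)+\sum_td_t|h_t|^2\lesssim|J_z\Delta|^2 .$$
By (1), also $\sum_E(h_i^\top y_t)^2\lesssim|J_z\Delta|^2$. By (R1) this bounds $\sum_id_i|h_i|^2$, which proves (R2).

**The formula.** The quantity $\nu_{it}$ depends on the two factor matrices only through their column spaces. So we may whiten each and assume $\Sigma_1=\Sigma_2=I$.

Write $\approx$ for equality up to a factor $1+O(\sqrt\tau)$. The expectations in (7) and (11) are now $\mathcal E(g)$ and $\sum_lq(F^l)$. Also $C_i:=\sum_{s\sim i}y_sy_s^\top\approx d_iI$.

We repeatedly use that the supremum of (linear form)$^2$/(quadratic form) is additive when both forms split over separate variables. Fix $(i,t)$ and put
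$$w=\sup_f\frac{(f_t-g_i(f)^\top y_t)^2}{q(f)}.$$
Completing the square in the row components of $\Delta$, and using (11), gives
$$\nu_{it}\approx y_t^\top C_i^{-1}y_t+a_iw\approx b_t/d_i+a_iw.$$

To find $w$, compute
$$U=\sup_{f,g}\frac{(f_t-g_i^\top y_t)^2}{\sum_{(j,s)\in E}(f_s-g_j^\top y_s)^2}$$
in two ways. Completing the square in $g$ gives $U\approx w+b_t/d_i$. Using (8) and (7) instead gives $U\approx1/d_t+b_tw'$. Here $w'$ is the supremum of $(g_t-g_i)^2/\mathcal E(g)$ over scalar row functions extended by averaging.

Splitting a scalar function into such an extension and a column remainder shows that $R_{it}=1/d_t+w'$. Therefore
$$w=1/d_t+b_t(R_{it}-1/d_t-1/d_i)+O(\sqrt\tau R_{it}),$$
and (4) follows. ∎

## 5. Proof of Theorem 3: splitting and block designs

Let $\alpha_0,\dots,\alpha_L>0$ sum to one. From $Y$ one can simulate independent copies $Y^{(l)}\sim N(m(z),\sigma^2I/\alpha_l)$ with $Y=\sum_l\alpha_lY^{(l)}$. This is possible because the law of such copies, given their weighted mean, does not depend on $M$; see [LDWR].

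Take $\alpha_0=1-\eta^2$, and divide the remaining weight equally among logarithmically many auxiliary copies. These have noise level $\sigma'\lesssim\sigma/\eta$. The difference $Y^{(0)}-Y$ is Gaussian white noise of level $O(\eta\sigma)$. So applying Theorem 1 to $Y^{(0)}$ gives (3) for the original $\varepsilon$.

It remains to check rigidity and to build a pilot from the auxiliary copies. The last sentence of Theorem 3 then follows, because adding edges only decreases $R$. This section treats case (a).

### 5.1 Rigidity

On each group, write $\Delta=D_z(A,h)$ with $A$ constant on the group and chosen by least squares. Then $\sum z_vh_v^\top=0$ over the group. So on an observed block $a\times b$, the three terms of (1) are orthogonal. That block contributes to $|J_z\Delta|^2$ at least
$$B^{-2}\Big(|a||b|\,|A_a-A_b|^2+|b|\sum_{i\in a}|h_i|^2+|a|\sum_{t\in b}|h_t|^2\Big).$$
Summing over blocks gives (R2), and (R1) is immediate. The same holds on every connected union of groups.

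### 5.2 Clusters of small resistance

Chaining blocks along a path would make the error grow with the diameter. We instead build larger and larger clusters whose internal resistance stays small.

Let $H$ be the graph on the $N$ groups, with conductance $c_{ab}=|a||b|\ge k^2$ for each observed block. Its resistances are at most $R$. Let $\mathcal L$ be its Laplacian.

Put $\lambda_j=2^{1-j}n^2$ for $1\le j\le j_*$, where $j_*$ is the first index with $\lambda_j\le1/(NR)$. Since $1/n\le R\le n$, there are logarithmically many scales, and each has $\lambda_j\ge1/(2NR)$. Put
$$Q_j=\lambda_j(\mathcal L+\lambda_j)^{-1},\qquad p_j=(5n^2)^{j-j_*-1}.$$
The stochastic matrix $Q_j$ gives the position of the continuous-time random walk on $H$ at an independent exponential time of rate $\lambda_j$.

**Lemma 5.** For each scale $j$ and node $o$, one can compute a connected set $K=K_j(o)$ containing $o$ such that
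$$\{x:Q_j(o,x)\ge p_j\}\subseteq K\subseteq\{x:Q_j(o,x)\ge p_j/n\},$$
and all resistances in the induced graph $H[K]$ are $O(R+k^{-2})$.

*Proof.* Drop the index $j$. Let $g^K$ be the inverse of the principal submatrix $(\mathcal L+\lambda)_{KK}$. This killed Green function is nonnegative and increasing in $K$. By the maximum principle,
$$g^K(x,y)\le g^K(x,x)\le \mathcal L^+_{xx}+1/(\lambda N)\le3R .$$
The Schur complement formula gives
$$g^{K\setminus x}(a,b)=g^K(a,b)-\frac{g^K(a,x)\,g^K(x,b)}{g^K(x,x)}\ge0. \tag{12}$$

Start from all nodes. While some $x$ has $\lambda g^K(o,x)<p/n$, delete it. By (12), each deletion lowers every value $\lambda g^K(o,\cdot)$ by less than $p/n$. So nodes with $Q(o,x)\ge p$ are never deleted. This includes $o$, since $Q(o,o)\ge1/N$. The two inclusions follow. The final $K$ is connected because $g^K(o,\cdot)>0$ on it.

Write $g=g^K$ and fix $x\in K\setminus\{o\}$. On the edges of $H[K]$ put
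$$P_{ab}=\frac{g(o,a)\,g(b,x)}{g(o,x)},\qquad f_{ab}=c_{ab}(P_{ab}-P_{ba}).$$
The equations defining $g$ show that $f$ is a unit flow from $o$ to $x$; the killing terms cancel.

We have $\log(P_{ab}/P_{ba})=\phi_a-\phi_b$, where $\phi_a=\log\big(g(o,a)/g(a,x)\big)$. So the flow is acyclic, and hence $|f_{ab}|\le1$. By (12), $P_{ab}P_{ba}\le g(a,a)g(b,b)\le9R^2$. Therefore $\max(P_{ab},P_{ba})\le3R+k^{-2}$.

Now use $(P-P')^2\le\max(P,P')\,(P-P')\log(P/P')$. Summing over edges,
$$\sum\frac{f_{ab}^2}{c_{ab}}\le(3R+k^{-2})\sum f_{ab}(\phi_a-\phi_b)=(3R+k^{-2})\log\frac{g(o,o)\,g(x,x)}{g(o,x)^2}.$$
Since $\lambda g\le1$, the logarithm is at most $2\log(n/p)=O(1)$. Resistance is at most the energy of any unit flow, and it satisfies the triangle inequality. This proves the lemma. ∎

If $K$ contains at least two groups, the subpattern on $K$ has resistances $O(R+1/k)$. To see this, let $\bar f$ be the group means of a function $f$ on that subpattern. Then $\sum c_{ab}(\bar f_a-\bar f_b)^2\le\mathcal E(f)$, and $(f_v-\bar f_b)^2\le\mathcal E(f)/k$ for any group $b$ adjacent to $v$.

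We need three facts about the scales.

**First scale.** At rate $\lambda_1=n^2$, the walk is stopped before each jump with probability at least $1/2$. So $K_1(o)$ lies within graph distance $\log_2(n/p_1)=O(1)$ of $o$.

**Consecutive scales.** Every $x\in K_{j+1}(o)$ is reached by a chain $o=o_0,\dots,o_l=x$ with $l=O(1)$ and $o_{s+1}\in K_j(o_s)$. To prove this, put $p=p_{j+1}/n$ and use
$$p\le Q_{j+1}(o,x)=\sum_{l\ge1}2^{-l}Q_j^l(o,x).$$
Terms with $l>\lceil\log_2(2/p)\rceil$ contribute at most $p/2$. Paths containing a step with $Q_j<p_j$ contribute at most $\sum_l2^{-l}\,l\,np_j=2np_j<p/2$. So some short path has no such step.

**Last scale.** The least nonzero eigenvalue of $\mathcal L$ is at least $1/(NR)$. So every entry of $e^{-s\mathcal L}$ is at least $1/(2n)$ once $s\ge NR\log(2n)$. The exponential time exceeds this with probability at least $1/(2n)$. Hence $Q_{j_*}\ge1/(4n^2)$ entrywise, and $K_{j_*}(o)$ is all of $H$.

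### 5.3 The pilot

Put $e=\sigma'\sqrt{R+1/k}$, so that $e\lesssim\eta^5$. Call a set of groups *solved* if we have computed factors on it equal to $\Gamma\cdot z+O(e)$ for some bounded gauge $\Gamma$.

Every observed block can be solved. Run the three steps of Lemma 1 on three independent copies. The singular value step needs only the operator-norm error, which is $O(\sigma'/\sqrt k)$ by (T2). The other two steps average fresh noise with weights of norm $O(k^{-1/2})$.

Suppose two solved sets, with gauges $\Gamma_1$ and $\Gamma_2$, share a group. Regression on that group gives the transition matrix $\Gamma_2^{-1}(I+O(e))\Gamma_1$. Along a chain of $l=O(1)$ solved sets, these matrices multiply to $\Gamma_l^{-1}(I+O(le))\Gamma_1$, because the intermediate gauges cancel.

We now solve every $K_j(o)$ by induction on $j$. By the facts above, each of its groups is reached by a chain of $O(1)$ previously solved sets. We start all these chains at one fixed solved set containing $o$. Transporting the factors along the chains gives a pilot on $K_j(o)$ with error $O(e)\le\eta$.

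Apply Theorem 1 to this subpattern, using a fresh copy of the data for each scale. Its resistances are $O(R+1/k)$, so the noise hypothesis holds and the output has error $O(e)$. The constant in this bound does not depend on the pilot or on the scale. Lemma 1 then solves $K_j(o)$. If $K_j(o)$ is a single group, we keep its previous estimate.

The last scale gives a pilot for all of $M$, which proves (a). ∎

## 6. Proof of Theorem 3(b)

Here $\tau$ and $R$ are $O(1/d)$, so Theorem 2 gives rigidity. The pilot comes from the following proposition. Applied to an auxiliary copy, it has $\theta\lesssim\eta^5$, so its error is at most $\eta$.

**Proposition 6.** Let the factors be random with common moments, and let $\gamma\ge1/B$. Suppose $\theta=(1+\sigma)/\sqrt d$ is small, and put $\lambda=\theta^{1/4}$. W.h.p. the program
$$\min_{M'}\ \tfrac12\sum_{(i,t)\in E}(Y_{it}-M'_{it})^2+\lambda\big\|\big(\sqrt{d_id_t}\,M'_{it}\big)\big\|_* \tag{13}$$
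has a unique solution, and it is within $O(\lambda)$ of $M$ entrywise.

Following the strategy of [CCFMY], we construct a stationary point of the factored problem and certify it for (13). The leave-out argument in Step 2 is related to those of [CCFMY, YW].

**Setup.** Choose a bounded gauge in which both second moments equal one matrix $\Sigma$. It is given by the singular value decomposition of $\Sigma_1^{1/2}\Sigma_2^{1/2}$. Put
$$\beta=\theta^{1/2},\qquad\bar z_v=(I-\lambda\Sigma^{-1})^{1/2}z_v,\qquad\langle a,b\rangle_\pi=\sum_v\pi_va_v^\top b_v .$$

W.h.p. the following *good event* holds:

- $z$ is rigid, and $\operatorname{avg}_{u\sim v}z_uz_u^\top=\Sigma+O(\theta)$ for all $v$;
- $\varepsilon_{uv}=O(1)$ on all edges, and $\sigma\operatorname{avg}_{u\sim v}\varepsilon_{uv}z_u=O(\theta)$ for all $v$;
- the matrix $(\sigma\varepsilon_{it}/\sqrt{d_id_t})$, supported on $E$, has operator norm $O(\theta)$.

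**Step 1: a monotone equation.** Let $\zeta=\bar z+\delta$ be real, with $\|\delta\|_\infty\le\beta$. For a constant matrix $A$, write $g_\zeta A=D_\zeta(A,0)$. Then $\|g_\zeta A\|_\pi\gtrsim|A|$, and the adjoint is
$$g_\zeta^*\Delta=\sum_i\pi_i\zeta_i\Delta_i^\top-\sum_t\pi_t\Delta_t\zeta_t^\top .$$
Define
$$F_v=\lambda\zeta_v-\operatorname{avg}_{u\sim v}(Y_{uv}-\zeta_u^\top\zeta_v)\zeta_u,\qquad\Xi=g^*_{\bar z+\delta/2}\,\delta+\tfrac12g^*_{\bar z}\bar z,\qquad\mathcal G(\delta)=F+g_\zeta\Xi .$$
Stationarity means $F=0$. The extra term fixes the gauge.

The symmetric part of $\Xi$ is $\frac12g_\zeta^*\zeta$. The data term of $F$ is orthogonal to $g_\zeta\Xi$, because $J_\zeta g_\zeta=0$. Hence
$$\langle\mathcal G,g_\zeta\Xi\rangle_\pi=2\lambda|\operatorname{sym}\Xi|^2+\|g_\zeta\Xi\|_\pi^2,\qquad\text{so}\qquad|\Xi|\lesssim\|\mathcal G\|_\pi. \tag{14}$$

On the good event, $g^*_{\bar z}\bar z=O(\theta)$, $\Xi=O(\beta)$ and $\|\mathcal G(0)\|_\infty\lesssim\theta$. Also $Y-m(\zeta)=\sigma\varepsilon+O(\lambda)$ entrywise. Differentiating gives
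$$\langle\Delta,\nabla\mathcal G(\delta)\Delta\rangle_\pi\ge\frac{|J_\zeta\Delta|^2}{|E|}+|g_\zeta^*\Delta|^2-O(\lambda)\|\Delta\|_\pi^2 .$$
Lemma 2(2) applies at $\zeta$, since $\|\zeta-z\|_\infty\lesssim\lambda$. Together with the Poincaré inequality, it shows that $\Delta$ is within $O(|J_\zeta\Delta|/\sqrt{|E|})$ of some $g_\zeta A$ in $\|\cdot\|_\pi$. So the right side is $\gtrsim\|\Delta\|_\pi^2$. Thus $\mathcal G$ is strongly monotone on the convex set $\|\delta\|_\infty\le\beta$.

For $s\in\{0,1/n,\dots,1\}$, put $\mathcal G_s=\mathcal G-(1-s)\mathcal G(0)$. For a continuous strongly monotone map on a compact convex set, the variational inequality has a unique solution [KS]. So there is a unique $\delta=\delta(s)$ in the set with $\langle\mathcal G_s(\delta),\delta''-\delta\rangle_\pi\ge0$ for every $\delta''$ in the set.

If $\delta'$ solves the same problem for another map $\mathcal G'_s$, adding the two inequalities gives
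$$\|\delta-\delta'\|_\pi\lesssim\|\mathcal G_s(\delta')-\mathcal G'_s(\delta')\|_\pi. \tag{15}$$
In particular, consecutive solutions $\delta(s)$ differ by $O(\theta)$ in $\|\cdot\|_\infty$. Also $\delta(0)=0$.

**Step 2: weak dependence.** Put $N_v=\Sigma^{-1}\operatorname{avg}_{u\sim v}z_u\delta_u^\top$. We show that w.h.p., for all $s$, $v$ and $w$,
$$\sigma\operatorname{avg}_{u\sim v}\varepsilon_{uv}\delta_u=O(\theta),\qquad\operatorname{avg}_{v\sim w}(z_vz_v^\top-\Sigma)N_v^\top=O(\theta^{3/4}). \tag{16}$$

Let $U$ be a set of at most $\ell=\lceil\theta^{-1/2}\rceil$ vertices on one side, with degrees within a factor two of each other. Form a primed problem by resampling the factors in $U$ and setting the noise on edges at $U$ to zero. Its good event holds w.h.p. Let $\delta'$ be its solution, or zero if that event fails. Then $\delta'$ is independent of the original factors and noise at $U$.

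We bound the coordinates of $\mathcal G_s(\delta')-\mathcal G'_s(\delta')$. At $v\in U$ the difference is $O(1)$, because by independence the noise average is $O(\theta)$. At $u\notin U$ it is
$$O\big((1+\sigma)n_u/d_u+\pi(U)\big),$$
where $n_u$ is the number of neighbours of $u$ in $U$.

Since $n_u\le\ell$ and $\sum_un_u=|E|\pi(U)$, the squared $\pi$-norm of the difference is $O(\pi(U)(1+\ell\theta^2))=O(\pi(U))$. Now use (15), $d_u\ge d$, and the comparability of degrees in $U$. This gives
$$\operatorname{avg}_{u\sim v}|\delta_u-\delta'_u|^2\lesssim|U|/d\qquad(v\in U). \tag{17}$$

For the first bound in (16), take $U=\{v\}$. The bound holds for $\delta'$ by independence, and (17) transfers it to $\delta$.

For the second, split the neighbours of $w$ into dyadic degree classes, and each class into sets $U$ of size $\ell$. The $O(\ell)$ leftover vertices contribute $O(\ell/d)$. On each $U$, replace $N_v$ by its primed version $N'_v$. By (17) this costs $O(\sqrt{\ell/d})=O(\theta^{3/4})$. The $N'_v$ are $O(\beta)$ and independent of the original factors in $U$. So Hoeffding's inequality bounds the average over $U$ by $O(\beta/\sqrt\ell)=O(\theta^{3/4})$. This proves (16).

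**Step 3: the solution is interior.** Suppose $\|\delta(s)\|_\infty<\beta$. Then $\mathcal G_s(\delta)=0$. By (14), $\Xi=O(\theta)$, and hence $\|F\|_\infty\lesssim\theta$. On each edge,
$$Y_{uv}-\zeta_u^\top\zeta_v=\sigma\varepsilon_{uv}+\lambda z_u^\top\Sigma^{-1}z_v-\delta_u^\top z_v-z_u^\top\delta_v+O(\lambda\beta). \tag{18}$$

Substitute this into $F_v$. The second term cancels $\lambda\zeta_v$ up to $O(\lambda\beta)=O(\theta^{3/4})$. The noise term is $O(\theta)$ by (16). What remains is
$$\delta_v=-N_vz_v+O(\theta^{3/4}).$$
Insert this in the definition of $N_w$ and use (16) again:
$$N_w=-\operatorname{avg}_{v\sim w}N_v^\top+O(\theta^{3/4}).$$

Put $A_i=-N_i^\top$ and $A_t=N_t$. Then $A=PA+O(\theta^{3/4})$ at every vertex, where $P$ is the random-walk matrix of the graph. Iterate the lazy walk $(I+P)/2$ for a constant times $\gamma^{-1}\log n$ steps. This gives $A_v=\bar A+O(\theta^{3/4})$ for a constant matrix $\bar A$.

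Hence $\delta=g_z\bar A+O(\theta^{3/4})$, and $\Xi=g_z^*g_z\bar A+O(\theta^{3/4})$. Since $\Xi=O(\theta)$, we get $\bar A=O(\theta^{3/4})$. Therefore
$$\|\delta(s)\|_\infty=O(\theta^{3/4})\le\beta/2 .$$

Consecutive solutions differ by $O(\theta)<\beta/2$. By induction, all of them are interior. At $s=1$, (14) gives $\Xi=0$, and hence $F=0$.

**Step 4: the certificate.** Let $W_{it}=(Y_{it}-\zeta_i^\top\zeta_t)/(\lambda\sqrt{d_id_t})$ on $E$, and $W_{it}=0$ elsewhere. Let $Z_1$ and $Z_2$ have rows $\sqrt{d_i}\zeta_i^\top$ and $\sqrt{d_t}\zeta_t^\top$. The equation $F=0$ says that
$$WZ_2=Z_1,\qquad W^\top Z_1=Z_2 .$$
So $W$ has at least $r$ singular values equal to one. We show that its $(r+1)$th singular value is below one.

Let $\Omega=(\mathbf 1_{(i,t)\in E}/\sqrt{d_id_t})$ and $w_v=\Sigma^{-1/2}z_v$. By (18), $W$ is within $O(\theta^{1/4})$ in operator norm of $(\Omega_{it}\,w_i^\top w_t)$. The top singular component of $\Omega$ contributes a matrix of rank at most $r$.

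Let $\Omega'$ be the rest of $\Omega$, so that $\|\Omega'\|=1-\gamma$. Splitting its singular values evenly, write $\Omega'_{it}=l_i^\top l_t$. Then
$$|l_i|^2=\big((\Omega'\Omega'^\top)^{1/2}\big)_{ii}\le\big((\Omega\Omega^\top)_{ii}\big)^{1/2}\le d^{-1/2},$$
and likewise for columns. The contribution of $\Omega'$ has entries $(l_i\otimes w_i)^\top(l_t\otimes w_t)$.

On each side, the sum $\sum_v(l_v\otimes w_v)(l_v\otimes w_v)^\top$ has mean of norm $1-\gamma$. By (T1), its norm is at most $1-\gamma+O(d^{-1/4})$. Therefore
$$\sigma_{r+1}(W)\le1-\gamma+O(\theta^{1/4})<1 .$$

It follows that $\|W\|=1$. Also $\langle W,Z_1Z_2^\top\rangle=|Z_1|^2=|Z_2|^2\ge\|Z_1Z_2^\top\|_*$. So $W$ is a subgradient of the nuclear norm at $Z_1Z_2^\top$, and $(\zeta_i^\top\zeta_t)$ solves (13).

Any other solution has the same observed entries, by strict convexity, and therefore the same subgradient $W$. Its rescaled row and column spaces then lie in the top singular spaces of $W$. So it has the form $(\zeta_i^\top C\zeta_t)$. Equality on $E$, together with (R1), forces $C=I$.

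Finally, $\zeta=z+O(\lambda)$. This proves Proposition 6 and completes the proof of Theorem 3. ∎
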